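\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.1in,right=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Reducibility of quasi-periodic derivative wave and half-wave equations
under the Brjuno conditions: a proof without KAM iteration}
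\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lou's theorem that the linear derivative wave and
half-wave equations with a small analytic, time quasi-periodic potential are
reducible under Brjuno--R\"ussmann non-resonance conditions. The KAM iteration
is replaced by one ordinary differential equation in a Banach algebra of
matrices. Its convergence follows from one quadratic integral inequality.
\end{abstract}

\textbf{Keywords.} Reducibility, flow equation, Brjuno--R\"ussmann condition.

\textbf{2020 Mathematics Subject Classification:} 37K55, 35L05.

\section{Introduction and Main Result}

A linear equation with quasi-periodic coefficients is reducible if a
quasi-periodic linear change of variables makes it autonomous. Reducibility is
usually proved by a KAM iteration, as in Dinaburg and Sinai \cite{DS} for ODEs
and in Bambusi and Graffi \cite{BG} for PDEs. In finite dimensions the
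Diophantine conditions of KAM theory can be relaxed to conditions of Brjuno's
type \cite{Brjuno}; see P\"oschel \cite{P89} and Chavaudret and Marmi \cite{CM}.

When the eigenvalues grow only linearly and the perturbation does not smooth,
each Fourier mode in time produces infinitely many small divisors. One then
needs the asymptotics of the perturbed eigenvalues. These have been obtained in
two ways. The first carries a T\"oplitz structure through the iteration, as in
Eliasson and Kuksin \cite{EK} and Berti, Biasco and Procesi \cite{BBP}. The
second precedes the iteration by a pseudo-differential reduction; see
\cite{SL,BFPT} for equations close to ours. Following the first way, Lou
\cite{Lou} proved reducibility under Brjuno--R\"ussmann conditions for the
derivative wave equation
\begin{equation}\label{wave}
\partial_{tt}u-\partial_{xx}u+mu+\epsilon V(\omega t,x)D_mu=0
\end{equation}
and the half-wave equation
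\begin{equation}\label{half}
\mi\partial_tu+D_0u+\epsilon V(\omega t,x)u=0 .
\end{equation}
Here $x\in[0,\pi]$, the boundary conditions are Dirichlet, $m\ge0$ and
$D_m=\sqrt{-\partial_{xx}+m}$.

In this paper we prove Theorem 1.1 and Corollary 1.1 of \cite{Lou} without
iteration. We conjugate the equation continuously in an auxiliary time $s$, so
that the $k$-th Fourier mode of the perturbation is damped at the rate
$(1-|k|/K(s))_+$. For a suitable increasing function $K$, the size $y(s)$ of
the perturbation, magnified by $\me^s$, satisfies
\[
y(s)\le y(0)+\frac C\gamma\int_0^s\me^{-u/2}y(u)^2\,du .
\]
So $y$ is bounded if $y(0)/\gamma$ is small, and the perturbation tends to zero.
This inequality replaces the iterative lemma, its sequences of parameters and
domains, the Taylor remainders and the infinite composition of transformations.
The T\"oplitz structure enters as one term of a submultiplicative norm, so it
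needs no estimates of its own for brackets, flows or compositions. Frequencies
are excluded only once, at the end.

The closest earlier method is R\"ussmann's KAM scheme with very small steps
\cite{R10}, in P\"oschel's version \cite{P11} for vector fields on a torus. That
scheme removes only a fraction of each low mode at each step. Our flow is a
continuous counterpart of it, and Lemma \ref{lemK} adapts a computation in
\cite{P11}. Diagonalization by a flow is familiar from Brockett \cite{Bro} and
Wegner \cite{Weg}; see Bach and Bru \cite{BB} for quadratic Hamiltonians.
Treschev's normalization flow \cite{T23} has been applied, inductively, to prove
the Bruno--R\"ussmann theorem at an equilibrium \cite{T24}; see also
\cite{Ch}. Algebras of matrices normed diagonal by diagonal appear in P\"oschel
\cite{P83}, and our seminorm is a variant of the T\"oplitz--Lipschitz condition
of \cite{EK,Lou}. Cutting off the divisors smoothly and describing the good
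parameters through the final frequencies are known devices; see
\cite{BBM,BBHM}. The measure estimate follows the argument of \cite{Lou}. No
result of these papers is used below.

We now fix the terminology. For $k\in\Z^n$ let $|k|=|k_1|+\dots+|k_n|$, and put
$\cO=[0,2\pi]^n$.

\begin{definition}[Approximation function]
An approximation function is a non-decreasing function
$\Delta:[0,\infty)\to[1,\infty)$ such that
\begin{equation}\label{brjuno}
\int_1^\infty\frac{\log\Delta(t)}{t^2}\,dt<\infty .
\end{equation}
\end{definition}

The customary requirements $\Delta(0)=1$ and $t^{-1}\log\Delta(t)\downarrow0$
will not be needed.

\begin{definition}[Brjuno--R\"ussmann non-resonance]
Let $\omega\in\R^n$ and let $\mu=(\mu_j)_{j\ge1}$ be real. The pair
$(\omega,\mu)$ is $(\gamma,\Delta)$-non-resonant if, for all $k\in\Z^n$ and
$i,j\ge1$, each of the numbers
\begin{equation}\label{nonres}
k\cdot\omega\quad(k\ne0),\qquad k\cdot\omega+\mu_i+\mu_j,\qquad
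k\cdot\omega+\mu_i-\mu_j\quad(i\ne j)
\end{equation}
has modulus at least $\gamma/\Delta(|k|)$.
\end{definition}

\noindent\emph{Assumption 1.} The potential
$V(\theta,x)=\sum_{q\in\Z}v_q(\theta)\me^{\mi qx}$, $\theta\in\mathbb T^n$, is
real and even in $x$. For some $r,a,C_V>0$ its Fourier coefficients satisfy
\begin{equation}\label{V}
|\hat v_q(k)|\le C_V\me^{-2r|k|-2a|q|}.
\end{equation}
This is implied by Assumption 1 of \cite{Lou}.
\medskip

Let $\phi_j=\sqrt{2/\pi}\sin jx$ and $\lambda_j=\sqrt{j^2+m}$, with $m=0$ in the
case of \eqref{half}. For $p\in\R$ let
\[
\mathcal H^{a,p}_0=\Big\{u=\sum_{j\ge1}u_j\phi_j:\
\|u\|_{a,p}=\sum_{j\ge1}j^p\me^{aj}|u_j|<\infty\Big\}.
\]
We identify functions with their coefficient sequences and write
$\ell^{a,p}=\mathcal H^{a,p}_0\times\mathcal H^{a,p}_0$. The unknown
$Z=(Z^+,Z^-)$ is
\begin{equation}\label{coord}
Z^\pm=D_mu\mp\mi\partial_tu\quad\text{for \eqref{wave}},\qquad
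Z=(u,\bar u)\quad\text{for \eqref{half}}.
\end{equation}

\begin{theorem}\label{main}
Let $V$ satisfy Assumption 1 and let $\Delta$ be an approximation function.
There are $c,C>0$, depending only on $n,m,r,a,C_V,\Delta$, with the following
property. For $0<\gamma\le1$, $0<\epsilon\le c\gamma$ and each of the equations
\eqref{wave}, \eqref{half}, there are real functions $\mu_j\in C^1(\cO)$ and
linear operators $U(\theta;\omega)$, $\omega\in\cO$, such that:
\begin{description}
\item[(i)] $|\mu_j-\lambda_j|+\gamma|\partial_\omega\mu_j|\le C\epsilon$ for all
$j$. On every space $\ell^{a,p}$ the operator $U$ is bounded, invertible,
analytic for $|\im\theta|<r/2$ and $C^1$ in $\omega$, with
$\|U^{\pm1}-\mathrm{Id}\|\le C_p\,\epsilon/\gamma$. It is real and symplectic
for real $\theta$.
\item[(ii)] Let $\cO_\gamma$ be the set of all $\omega\in\cO$ such that
$(\omega,\mu(\omega))$ is $(\gamma,\Delta)$-non-resonant. For
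$\omega\in\cO_\gamma$ the substitution $Z=U(\omega t;\omega)Y$ turns the
equation into
\[
\dot Y_j^\pm=\pm\mi\mu_j(\omega)Y_j^\pm,\qquad j\ge1 .
\]
\item[(iii)] One has $\mes(\cO\setminus\cO_\gamma)\le C\sqrt\gamma$, provided that
\begin{equation}\label{sum}
S:=\sum_{k\in\Z^n}\Delta(|k|)^{-1/2}<\infty .
\end{equation}
\end{description}
In particular, for all small $\epsilon>0$ both equations are reducible for every
$\omega$ in a subset of $[0,2\pi)^n$ of measure $(2\pi)^n-O(\sqrt\epsilon)>0$.
\end{theorem}

Condition \eqref{sum} is also assumed in \cite[Theorem 4.1]{Lou}. It can always
be arranged by passing to the approximation function $(1+t)^{2n+2}\Delta(t)$,
which only weakens the lower bounds imposed on \eqref{nonres}. The last
assertion of the theorem then follows by taking $\gamma=\epsilon/c$.

\begin{corollary}\label{cor}
Let $\omega\in\cO_\gamma$ and $p\in\R$. For initial data $(u,\partial_tu)$ in
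$\mathcal H^{a,p}_0\times\mathcal H^{a,p-1}_0$ in the case of \eqref{wave}, or
$u$ in $\mathcal H^{a,p}_0$ in the case of \eqref{half}, there is a unique global
solution that is continuous with values in the same space. It is almost
periodic in time, and its norm never exceeds $C_p$ times that of the data.
\end{corollary}

Both statements are deduced in Section \ref{secapp} from Theorem \ref{red},
which is proved in Section \ref{secproof}.

\section{Functional setting}

Operators on $\ell^{a,p}$ are written as matrices $A=(A^{\alpha\beta}_{ij})$
with $i,j\ge1$ and $\alpha,\beta=\pm1$. We denote by $\bar A$ the entrywise
conjugate and by $A^*$ the conjugate transpose. Put
$\sigma Z=(Z^+,-Z^-)$ and $\tau Z=(Z^-,Z^+)$. An invertible matrix $U$ is
\emph{real and symplectic} if $\bar U=\tau U\tau$ and $U^*\sigma U=\sigma$. A
matrix $A(\theta)=\sum_k\hat A(k)\me^{\mi k\cdot\theta}$ is \emph{Hamiltonian}
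if $\bar A=\tau A\tau$ and $A^*\sigma+\sigma A=0$ for real $\theta$, that is, if
\begin{equation}\label{ham}
\hat A^{\alpha\beta}_{ij}(k)=\overline{\hat A^{-\alpha,-\beta}_{ij}(-k)}
=-\alpha\beta\,\overline{\hat A^{\beta\alpha}_{ji}(-k)} .
\end{equation}
Real linear combinations and commutators $[A,B]=AB-BA$ of Hamiltonian matrices
are Hamiltonian.

Let $f(\omega,j)$ be a $C^1$ map from $\cO$ to $\ell^\infty(\Z)$. Put
$|f|_\infty=\sup_{\omega,j}|f(\omega,j)|$ and
\[
[f]=\sup_{\omega,\,j}|\partial_\omega f(\omega,j)|
+\sup_{\omega,\ j<j'}\max(j,1)\,|f(\omega,j')-f(\omega,j)| ,
\]
where $|\partial_\omega f|=\sum_h|\partial_{\omega_h}f|$. With $\jb l=1+|l|$ we have
\begin{equation}\label{rules}
[fh]\le[f]|h|_\infty+|f|_\infty[h],\qquad
[f(\cdot+l)]\le\jb l[f],\qquad
[\chi\circ f]\le\sup|\chi'|\,[f].
\end{equation}
In the second rule the shift acts on $j$, and we used
$\max(j,1)\le\jb l\max(j+l,1)$. In the third, $f$ is real and $\chi$ is smooth.
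Fix $0<\gamma\le1$. By the first rule, each of the norms
\[
|f|_{(l)}=|f|_\infty+\gamma\jb l^{-1}[f],\qquad l\in\Z,
\]
is submultiplicative. The functions of finite norm form a Banach space.

\section{T\"oplitz--Lipschitz Matrices}

Fix $b>a$. For $\kappa=(k,l,\alpha,\beta)\in\Z^n\times\Z\times\{\pm1\}^2$, the
$\kappa$-th \emph{diagonal} of a matrix $A(\theta;\omega)$ is
\[
A_\kappa(\omega,j)=\hat A^{\alpha\beta}_{j+l,\,j}(k;\omega),\qquad j\in\Z,
\]
taken to be zero unless $j\ge1$ and $j+l\ge1$.

\begin{definition}
For $\rho>0$, let $\fM_\rho$ be the Banach space of matrices with
\[
\|A\|_\rho=\sum_\kappa\me^{\rho|k|+b|l|}\jb l\,|A_\kappa|_{(l)}<\infty .
\]
\end{definition}

\begin{lemma}\label{alg}
One has $\|AB\|_\rho\le\|A\|_\rho\|B\|_\rho$. For
$|\im\theta|=\max_h|\im\theta_h|<\rho$, a matrix $A\in\fM_\rho$ acts on
$\ell^2$ and on every $\ell^{a,p}$ with norm at most $C_p\|A\|_\rho$. This
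operator is analytic in $\theta$ and $C^1$ in $\omega$.
\end{lemma}

\begin{proof}
A diagonal $f$ of $A$ with index $(k,l,\alpha,\alpha')$ and a diagonal $h$ of
$B$ with index $(k',l',\alpha',\beta)$ contribute $f(\cdot+l')h$ to the diagonal
of $AB$ with index $(k+k',l+l',\alpha,\beta)$. By \eqref{rules},
\begin{align*}
\jb{l+l'}\,|f(\cdot+l')h|_{(l+l')}
&\le\jb l\jb{l'}|f|_\infty|h|_\infty+\gamma\jb{l'}[f]|h|_\infty+\gamma|f|_\infty[h]\\
&\le\jb l|f|_{(l)}\,\jb{l'}|h|_{(l')}.
\end{align*}
Summing with the exponential weights gives the first claim. A single diagonal
$f$ is a weighted shift. Its norm on $\ell^2$ or $\ell^{a,p}$ is at most
$\jb l^{|p|}\me^{a|l|}|f|_\infty\le C_p\me^{b|l|}|f|_\infty$, and likewise for
$\partial_\omega f$. Hence the series of diagonals and its $\omega$-derivative
converge uniformly in operator norm.
\end{proof}

Let $\Pi$ be the projection that keeps only the two diagonals with $k=0$, $l=0$,
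$\alpha=\beta$. The norm of $\Pi A$ does not depend on $\rho$, and
$\|A\|_\rho=\|\Pi A\|+\|A-\Pi A\|_\rho$. If $A$ is Hamiltonian, then
\eqref{ham} shows that $D=\Pi A$ is a Hamiltonian matrix of the form
\begin{equation}\label{D}
D=\mi\sigma\diag(d_j),\quad d_j(\omega)\in\R,\qquad
\|D\|=2\big(|d|_\infty+\gamma[d]\big),
\end{equation}
where $d_j=0$ for $j\le0$.

\section{A Reducibility Theorem under the Brjuno Condition}

Consider the linear system
\begin{equation}\label{sys}
\dot Z=A_0(\omega t;\omega)Z,\qquad A_0=\mi\sigma\Lambda+P_0,\qquad
\Lambda=\diag(\lambda_j),
\end{equation}
with real constants $\lambda_j$. A solution in $\ell^{a,p}$ is understood to
belong to $C(\R,\ell^{a,p})\cap C^1(\R,\ell^{a,p-1})$. We assume the following
for some $L\ge1$ and $r,\varepsilon>0$.
\begin{description}
\item[(A1) Asymptotics:] $|\lambda_j-j|\le L/j$ for all $j\ge1$.
\item[(A2) Gaps:] $\lambda_j\ge1/L$ for all $j$, and $|\lambda_i-\lambda_j|\ge1/L$ for $i\ne j$.
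\item[(A3) Perturbation:] $P_0$ is Hamiltonian and $\|P_0\|_r\le\varepsilon$.
\end{description}

\begin{theorem}\label{red}
Let $\Delta$ be an approximation function. There are $c,C>0$, depending only on
$n,L,r,\Delta$, such that the following holds under (A1)--(A3) when
$\varepsilon\le c\gamma$. There exist a matrix $D_\infty=\mi\sigma\diag(d_j)$ as
in \eqref{D} and an invertible $U_\infty\in\fM_{r/2}$, real and symplectic for
real $\theta$, such that:
\begin{description}
\item[(i)] $\|D_\infty\|\le2\varepsilon$ and
$\|U_\infty^{\pm1}-\mathrm{Id}\|_{r/2}\le C\varepsilon/\gamma$.
\item[(ii)] Put $\mu_j=\lambda_j+d_j$, and let $\cO_\gamma$ be the set of
$\omega\in\cO$ for which $(\omega,\mu(\omega))$ is
$(\gamma,\Delta)$-non-resonant. For $\omega\in\cO_\gamma$ the substitution
$Z=U_\infty(\omega t;\omega)Y$ turns \eqref{sys} into
$\dot Y=\mi\sigma\diag(\mu_j)Y$, in every $\ell^{a,p}$.
\item[(iii)] If \eqref{sum} holds, then $\mes(\cO\setminus\cO_\gamma)\le C\sqrt\gamma$.
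\end{description}
If $P_0$ commutes with $\sigma$, so does $U_\infty$.
\end{theorem}

\begin{remark}
This theorem takes the place of \cite[Theorem 4.1]{Lou}, with different
hypotheses. In particular, $\lambda_j-j$ need not be small, and the blocks
$\alpha=-\beta$ need to decay only in $|i-j|$, not in $i+j$. Both points are
needed for \eqref{wave} with general $m$ and $V$.
\end{remark}

\begin{remark}
The conclusion can also be stated in the extended phase space used in
\cite{Lou}. Write $U=U_\infty$ and $Y=(y,\bar y)$. The map
\[
(\theta,I,Y)\mapsto\big(\theta,\ I+\tfrac\mi2Y^*U^*\sigma(\partial_\theta U)Y,\ UY\big)
\]
preserves the form $I\cdot d\theta-\frac\mi2Z^*\sigma\,dZ$. For
$\omega\in\cO_\gamma$, identity \eqref{conj} below shows that it takes the
Hamiltonian $\omega\cdot I-\frac\mi2Z^*\sigma A_0Z$ to
$\omega\cdot I+\sum_j\mu_j|y_j|^2$.
\end{remark}

\section{Applications to the wave and half-wave equations}\label{secapp}

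\begin{proof}[Proof of Theorem \ref{main}]
Since $V$ is even in $x$, multiplication by $V$ has the real symmetric matrix
\[
W_{ij}=\int_0^\pi V\phi_i\phi_j\,dx=v_{i-j}-v_{i+j}.
\]
In the variables \eqref{coord}, equations \eqref{wave} and \eqref{half} take the
form \eqref{sys} with
\[
P_0=\frac{\mi\epsilon}2\begin{pmatrix}W&W\\-W&-W\end{pmatrix}
\qquad\text{and}\qquad
P_0=\mi\epsilon\begin{pmatrix}W&0\\0&-W\end{pmatrix},
\]
respectively. Both matrices are Hamiltonian. The second commutes with $\sigma$,
so the reduction of \eqref{half} will be complex linear in $u$.

\emph{Verifying (A1) and (A2).} We have $0\le\lambda_j-j\le m/(2j)$ and
\[
|\lambda_i-\lambda_j|=\frac{|i-j|(i+j)}{\lambda_i+\lambda_j}\ge\frac{|i-j|}{\sqrt{1+m}} .
\]
So we may take $L=1+m$.

\emph{Verifying (A3).} Take $b=3a/2$. The diagonal of $W$ with index $(k,l)$ is
independent of $\omega$ and equals $f(j)=\hat v_l(k)-\hat v_{2j+l}(k)$ for
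$j,j+l\ge1$. In this range $2j+l\ge\max(j,|l|)$. With $B=C_V\me^{-2r|k|}$,
\eqref{V} gives $|f|_\infty\le2B\me^{-2a|l|}$. In the supremum defining $[f]$, a
pair $j<j'$ with $j\le|l|$ gives at most $2\jb l|f|_\infty$. If $j>|l|$, the
term $\hat v_l(k)$ cancels, and the pair gives at most
$2Bj\me^{-2aj}\le CB\jb l\me^{-2a|l|}$. Hence
$|f|_{(l)}\le C\me^{-2r|k|-2a|l|}$, and $\|P_0\|_r\le C\epsilon$ with $C$
independent of $\gamma$.

Theorem \ref{red} and Lemma \ref{alg} now give (i)--(iii) with $U=U_\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main}, the unique solution in $\ell^{a,p}$ is
\[
Z(t)=U(\omega t)\,\me^{\mi t\sigma\diag(\mu_j)}\,Y_0,\qquad Y_0=U(0)^{-1}Z(0).
\]
The exponential is an isometry, which gives the bound. Truncating $Y_0$ shows
that $Z$ is a uniform limit of quasi-periodic functions, hence almost periodic.
For \eqref{wave} we apply this with $p-1$ in place of $p$, because the norm of
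$Z$ in $\ell^{a,p-1}$ is equivalent to $\|u\|_{a,p}+\|\partial_tu\|_{a,p-1}$.
\end{proof}

\section{Proof of the reducibility Theorem \ref{red}}\label{secproof}

\subsection{Basic strategy}

A prime denotes $d/ds$ when applied to a function of $s$. Suppose that
$U'=UF$ and $U(0)=\mathrm{Id}$. The substitution $Z=U(s)Y$ replaces $A_0$ by a
matrix $A(s)$ with
\begin{equation}\label{lax}
A'=[A,F]-\omega\cdot\partial_\theta F .
\end{equation}
Write $A=\mi\sigma\Lambda+D+P$ with $D=\Pi D$ and $\Pi P=0$. Let $T_K$ multiply
the $k$-th Fourier coefficient by $(1-|k|/K)_+$. If $F$ solves the homological
equation
\begin{equation}\label{hom}
[\mi\sigma\Lambda+D,F]-\omega\cdot\partial_\theta F=-T_KP,
\end{equation}
then \eqref{lax} becomes $(D+P)'=-T_KP+[P,F]$, which contains no unbounded
operator. We define $F$ by a formula that makes sense for every $\omega$ and
solve this last equation. Afterwards we check that \eqref{hom} holds on
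$\cO_\gamma$. Constants $C$ depend only on $n,L,r,\Delta$.

\subsection{The homological equation}

Let $D$ be as in \eqref{D}. Put $\mu_j=\lambda_j+d_j$ for $j\ge1$, $\mu_j=j$ for
$j\le0$, and $\breve\mu_j=\mu_j-j$. If $\|D\|\le\gamma$, then (A1) gives
\begin{equation}\label{mu}
|\breve\mu|_\infty+[\breve\mu]\le3L+1 .
\end{equation}
The left side of \eqref{hom} has the diagonals $\mi\delta_\kappa F_\kappa$, where
\[
\delta_\kappa(\omega,j)=\alpha\mu_{j+l}(\omega)-\beta\mu_j(\omega)-k\cdot\omega
\]
are the \emph{divisors} of $D$. Fix a smooth odd function $g:\R\to\R$ with
$g(x)=1/x$ for $|x|\ge1$. For $K\ge1$ define $F=G_{K,D}P$ by
\begin{equation}\label{F}
F_\kappa=\frac\mi{\eta_k}\,g\Big(\frac{\delta_\kappa}{\eta_k}\Big)\,(T_KP)_\kappa,
\qquad \eta_k=\frac\gamma{2\Delta(|k|)} .
\end{equation}
Thus \eqref{hom} holds at every entry where $|\delta_\kappa|\ge\eta_k$ or
$(T_KP)_\kappa=0$.

\begin{proposition}\label{propG}
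For $\|D\|\le\gamma$, the operator $G_{K,D}$ maps Hamiltonian matrices to
Hamiltonian matrices, and for every $\rho>0$
\begin{equation}\label{G}
\|G_{K,D}P\|_\rho\le C\gamma^{-1}K\Delta(K)^2\|P\|_\rho .
\end{equation}
In operator norm it is continuous in $K$ and Lipschitz in $D$, uniformly for
bounded $K$.
\end{proposition}

\begin{proof}
Both changes of indices in \eqref{ham} preserve $|k|$ and reverse the sign of
the divisor. They therefore conjugate the multiplier in \eqref{F}, which proves
the first claim.

Let $\chi$ be $g$ or its derivative. Then $x\chi(x)$, $\chi$ and all derivatives
of $\chi$ are bounded. Write $\delta_\kappa=\alpha(j+l)-\beta j+h$, where
$h=\alpha\breve\mu_{j+l}-\beta\breve\mu_j-k\cdot\omega$ is a $C^1$ map into
$\ell^\infty(\Z)$. Then $f=\chi(\delta_\kappa/\eta_k)$ is also such a map. By
\eqref{rules} and \eqref{mu} we have $|h|_\infty+[h]\le C\jb k\jb l$, and we
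claim that
\[
[f]\le C\jb k\jb l/\eta_k .
\]
If $\alpha=\beta$, then $\delta_\kappa=\alpha l+h$, and the claim is the third
rule in \eqref{rules}. If $\alpha=-\beta$, the chain rule still bounds
$\partial_\omega f$. Moreover $|2j+l|\le|\delta_\kappa|+|h|_\infty$, so
\[
\max(j,1)\,|f(\omega,j)|\le\big(|\delta_\kappa|+C\jb k\jb l\big)\,
|\chi(\delta_\kappa/\eta_k)|\le C\jb k\jb l .
\]
The second supremum in $[f]$ is at most twice this bound, and the claim follows
since $\eta_k\le1$. Consequently
\begin{equation}\label{chi}
|\chi(\delta_\kappa/\eta_k)|_{(l)}\le C\jb k\Delta(|k|).
\end{equation}
The norm $|\cdot|_{(l)}$ is submultiplicative and only modes $|k|<K$ occur in
\eqref{F}. So \eqref{chi} with $\chi=g$ gives \eqref{G} and the continuity in $K$.

Finally, let $\delta^u_\kappa$ be the divisors of $(1-u)D^0+uD^1$, where
$\|D^0\|,\|D^1\|\le\gamma$. Then
\[
g(\delta^1_\kappa/\eta_k)-g(\delta^0_\kappa/\eta_k)
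=\frac{\delta^1_\kappa-\delta^0_\kappa}{\eta_k}\int_0^1g'(\delta^u_\kappa/\eta_k)\,du,
\]
and $|\delta^1_\kappa-\delta^0_\kappa|_{(l)}\le\|D^1-D^0\|$ by \eqref{rules} and
\eqref{D}. Now \eqref{chi} with $\chi=g'$ gives the Lipschitz property.
\end{proof}

\subsection{The flow and its convergence}

By Lemma \ref{lemK} in the Appendix, there are a constant $C_0\ge1$ and a
continuous function $K:[0,\infty)\to[1,\infty)$ such that
\begin{equation}\label{K}
K(s)\Delta(K(s))^2\le C_0\me^{s/2},\qquad
\rho(s):=r-\int_0^s\frac{du}{K(u)}\ge\frac r2 .
\end{equation}
This is the only use of the Brjuno condition \eqref{brjuno}. Consider the
initial value problem
\begin{equation}\label{flow}
\begin{cases}
D'=\Pi[P,F], & D(0)=\Pi P_0,\\
P'=-T_{K(s)}P+(1-\Pi)[P,F],\quad & P(0)=(1-\Pi)P_0,
\end{cases}
\end{equation}
where $F=G_{K(s),D}P$. We pose it in the real Banach space of pairs $(D,P)$ of
Hamiltonian matrices in $\fM_r$ with $D=\Pi D$ and $\Pi P=0$, on the open set
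$\|D\|<\gamma$. By \eqref{G} and \eqref{K} there is $C_1\ge C_0$ such that
\begin{equation}\label{Fest}
\|F\|_\rho\le C_1\gamma^{-1}\me^{s/2}\|P\|_\rho\qquad(0<\rho\le r).
\end{equation}
We take $c=1/(32C_1)$ and assume $\varepsilon\le c\gamma$.

\begin{proposition}\label{propflow}
The solution of \eqref{flow} exists for all $s\ge0$, and
\[
y(s):=\|D(s)\|+\me^s\|P(s)\|_{\rho(s)}\le2\varepsilon .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{alg}, Proposition \ref{propG} and the Picard--Lindel\"of theorem,
there is a unique maximal solution, defined on some interval $[0,s_*)$. The
function $y$ is continuous there, and $y(0)\le\varepsilon$.

The $k$-th mode of $P$ is damped at the rate
$c_k(s)=(1-|k|/K(s))_+\ge1+|k|\rho'(s)$. Hence
\[
\me^{s+\rho(s)|k|}\,\me^{-\int_u^sc_k}\le\me^{u+\rho(u)|k|},\qquad 0\le u\le s .
\]
Apply the variation of constants formula to each diagonal of $P$, use this
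inequality, and sum over $\kappa$. Adding the integrated equation for $D$ and
using \eqref{Fest}, we obtain
\begin{equation}\label{key}
y(s)\le\varepsilon+\int_0^s\me^u\big\|[P,F]\big\|_{\rho(u)}\,du
\le\varepsilon+\frac{2C_1}\gamma\int_0^s\me^{-u/2}y(u)^2\,du .
\end{equation}
If $y\le2\varepsilon$ on $[0,s]$, the right side is at most
$\varepsilon+16C_1\varepsilon^2/\gamma\le\frac32\varepsilon$. By continuity,
$y\le2\varepsilon$ on $[0,s_*)$.

Suppose that $s_*<\infty$. Since $F$ contains only modes $|k|<K(s)$, the norm
$\|F\|_r\le\me^{rK(s)}\|F\|_{\rho(s)}$ is bounded on $[0,s_*)$. Also
$\|P'\|_r\le(1+2\|F\|_r)\|P\|_r$, so $\|P\|_r$ is bounded by Gronwall's
inequality. Thus $(D,P)$ has a bounded derivative, and has a limit at $s_*$ with
$\|D\|\le2\varepsilon<\gamma$. This contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{red} (i)]
By Proposition \ref{propflow} and \eqref{Fest},
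\[
\|P\|_{r/2}\le2\varepsilon\me^{-s},\qquad
\|F\|_{r/2}\le\frac{2C_1\varepsilon}\gamma\me^{-s/2},\qquad
\|D'\|\le\varepsilon\me^{-s}.
\]
So $D(s)$ has a limit $D_\infty$, with $\|D_\infty\|\le2\varepsilon$ and
$\|D(s)-D_\infty\|\le\varepsilon\me^{-s}$. Solve the linear equation $U'=UF$,
$U(0)=\mathrm{Id}$, in $\fM_{r/2}$. Since
$\int_0^\infty\|F\|_{r/2}\,ds\le4C_1\varepsilon/\gamma\le1/8$, the series of
iterated integrals shows that $U(s)$ has a limit $U_\infty$ and that
\[
\|U(s)-\mathrm{Id}\|_{r/2}\le\me^{4C_1\varepsilon/\gamma}-1<\tfrac12,
\qquad 0\le s\le\infty .
\]
The Neumann series gives the inverse and its bound.

For real $\theta$ we have $(U\sigma U^*)'=U(F\sigma+\sigma F^*)U^*=0$ on
$\ell^2$, because $F$ is Hamiltonian. Also, $\bar U$ and $\tau U\tau$ solve the
same initial value problem. Hence $U(s)$ and $U_\infty$ are real and
symplectic. Finally, the matrices commuting with $\sigma$ form a closed
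subalgebra that is invariant under $\Pi$, $T_K$ and $G_{K,D}$. If it contains
$P_0$, it therefore contains $F(s)$ and $U_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{red} (ii)]
Fix $\omega\in\cO_\gamma$ and $s\ge0$, and consider a non-zero entry of
$T_{K(s)}P(s)$. It has $|k|<K(s)$. Since $\Pi P=0$, the corresponding divisor of
$D_\infty$ is, up to its sign and that of $k$, one of the numbers
\eqref{nonres}. Its modulus is therefore at least $2\eta_k$. By \eqref{D} and
\eqref{K}, the divisor of $D(s)$ differs from it by at most
\[
\|D(s)-D_\infty\|\le\varepsilon\me^{-s}\le\frac\gamma{2C_0}\me^{-s/2}
\le\frac\gamma{2\Delta(K(s))}\le\eta_k .
\]
So \eqref{hom} holds for all $s$, and by \eqref{flow} the matrix
$A(s)=\mi\sigma\Lambda+D(s)+P(s)$ satisfies \eqref{lax}.

Fix a real $\theta$ and $p\in\R$. By Lemma \ref{alg},
\[
E(s)=\omega\cdot\partial_\theta U(s)-A_0U(s)+U(s)A(s)
\]
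is a $C^1$ curve of bounded operators from $\ell^{a,p}$ to $\ell^{a,p-1}$. We
have $E(0)=0$, and \eqref{lax} gives
\[
E'=\omega\cdot\partial_\theta(UF)-A_0UF+UFA
+U\big(AF-FA-\omega\cdot\partial_\theta F\big)=EF .
\]
As $F$ is bounded on $\ell^{a,p}$, it follows that $E\equiv0$. Letting
$s\to\infty$ yields
\begin{equation}\label{conj}
\omega\cdot\partial_\theta U_\infty=A_0U_\infty-U_\infty N,\qquad
N=\mi\sigma\Lambda+D_\infty .
\end{equation}
For $Z=U_\infty(\omega t)Y$ this says that
$\dot Z-A_0Z=U_\infty(\dot Y-NY)$, which is (ii).
\end{proof}

\subsection{Measure estimate}

\begin{proof}[Proof of Theorem \ref{red} (iii)]
Now $\mu_j$ denotes the frequencies given by $D_\infty$. They satisfy
\eqref{mu}, and by \eqref{D} also $|\mu_j-\lambda_j|\le\varepsilon$ and
$|\partial_\omega\mu_j|\le\varepsilon/\gamma\le1/4$. We may assume
$\gamma\le1/(2L)$, since otherwise the estimate is trivial. Then (A2) shows that
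no condition with $k=0$ fails, because $1/L-2\varepsilon\ge\gamma$.

Fix $k\ne0$. The derivative of $k\cdot\omega+\mu_i\pm\mu_j$ along the vector
$(\sgn k_1,\dots,\sgn k_n)$ is at least $|k|-1/2\ge|k|/2$. By Fubini's theorem,
\begin{equation}\label{slab}
\mes\{\omega\in\cO:|k\cdot\omega+\mu_i\pm\mu_j|<t\}\le Ct/|k|\qquad(t>0).
\end{equation}
Put $\xi=\gamma/\Delta(|k|)\le1$.

\emph{Sums.} If $|k\cdot\omega+\mu_i+\mu_j|<\xi$, then $i+j\le C|k|$. So these
conditions remove measure at most $C|k|\xi$. This is at most $CS\sqrt\xi$,
because $|k|\sqrt\xi\le\sum_{q=1}^{|k|}\Delta(q)^{-1/2}\le S$.

\emph{Differences.} Up to replacing $k$ by $-k$, the remaining sets to be
removed are
\[
\mathcal R_{l,j}=\{\omega\in\cO:|k\cdot\omega+\mu_{j+l}-\mu_j|<\xi\},
\qquad l\ge0,\ j\ge1 .
\]
They are empty unless $l\le C|k|$. Fix $l$ and let $J=\lceil\xi^{-1/2}\rceil$.
By \eqref{slab}, the sets with $j<J$ have total measure at most $C\sqrt\xi/|k|$.
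For $j\ge J$ we have
\[
|(\mu_{j+l}-\mu_j)-(\mu_{J+l}-\mu_J)|\le2[\breve\mu]/J\le C\sqrt\xi .
\]
So all the sets with $j\ge J$ lie in the single set
$\{|k\cdot\omega+\mu_{J+l}-\mu_J|<C\sqrt\xi\}$, whose measure is also at most
$C\sqrt\xi/|k|$. Summing over $l$ gives $C\sqrt\xi$.

Summing over $k$, we conclude that
\[
\mes(\cO\setminus\cO_\gamma)\le C\sum_{k\ne0}\sqrt{\gamma/\Delta(|k|)}
\le CS\sqrt\gamma .\qedhere
\]
\end{proof}

\section{Appendix: a property of approximation functions}

\begin{lemma}\label{lemK}
For every approximation function $\Delta$ and every $r>0$ there are $C_0\ge1$
and a continuous increasing function $K:[0,\infty)\to[1,\infty)$ satisfying
\eqref{K}.
\end{lemma}

\begin{proof}
For $t\ge1$ let $\varphi(t)=2\int_t^{t+1}\log\big(u\Delta(u)^2\big)\,du$. This
function is positive, continuous, strictly increasing and unbounded, and
\[
t\Delta(t)^2\le\me^{\varphi(t)/2}\le(t+1)\Delta(t+1)^2 .
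\]
By the upper bound and \eqref{brjuno}, there is $K_0\ge1$ with
$\int_{K_0}^\infty t^{-2}\varphi(t)\,dt\le r/2$. Define
$K(s)=\varphi^{-1}(\varphi(K_0)+s)$. The lower bound gives the first inequality
in \eqref{K}, with $C_0=\me^{\varphi(K_0)/2}$. The second follows from Fubini's
theorem:
\[
\int_0^\infty\frac{ds}{K(s)}=\int_0^\infty\!\!\int_{K(s)}^\infty\frac{dt}{t^2}\,ds
=\int_{K_0}^\infty\frac{\varphi(t)-\varphi(K_0)}{t^2}\,dt\le\frac r2 .\qedhere
\]
\end{proof}

\end{document}
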